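\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}
\title{Exact determination of the neutrino masses allowed by four-zero texture mass matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a necessary and sufficient condition for six fermion masses and a mixing matrix to arise from four-zero
texture mass matrices with arbitrary phases, and we apply it to current oscillation data. Inverted ordering is
allowed exactly when $m_3$ reaches a threshold, which lies between $14.4$ and $14.7$ meV at the best fit. For normal
ordering with $\cos\delta\le0$ the same holds for $m_1$, with a best-fit threshold between $0.25$ and $0.35$ meV. For
$\cos\delta>0$ a further forbidden window can open. The texture alone puts no upper bound on the masses. If the
$(3,3)$ entry of the charged-lepton matrix has modulus at least $m_\tau/2$, the ordering must be normal and
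$0.0495<m_3<0.0546$ eV.
\end{abstract}
\maketitle

\section{Introduction}
Oscillation experiments measure the differences of the squared neutrino masses but not their scale. Zeros in the
mass matrices relate masses to mixing angles, so they may supply this missing information. The four-zero texture,
in which the $(1,1)$, $(1,3)$ and $(3,1)$ entries of both matrices vanish, has long been used for quarks
\cite{FX} and leptons \cite{XZ,MN}. Some of its zeros are only a choice of weak basis \cite{BEG,BEGS}, and the
question is what the remaining ones imply.

This question has mostly been studied numerically, with answers that depend on the region explored. Barranco,
Delepine and Lopez-Lozano \cite{BDL} considered non-Hermitian matrices with symmetric moduli and found a preference
for $m_3\simeq0.05$ eV. Their fit assumes normal ordering, keeps only matrices whose phases factor out, and sets the
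two remaining phases equal. Ahuja {\it et al.} \cite{Ahuja} concluded that the Hermitian texture rules out inverted
and degenerate spectra. The work closest to ours is that of Branco, Emmanuel-Costa, Gonz\'alez Felipe and Ser\^odio
\cite{BEGS}, who scanned a Hermitian charged-lepton matrix together with a complex symmetric neutrino matrix. With
the data of 2007 they found $m_1\gtrsim0.8$ meV and no significant upper bound for normal ordering, and inverted
solutions only for $m_3\gtrsim40$ meV. Broader $\chi^2$ surveys of texture zeros are given in \cite{LG,CEG}, and an
$SO(10)$ version of the texture has recently been fitted to the JUNO results \cite{CJZ}. We know of no exact
description of the allowed masses.

In this work we give such a description. It goes beyond the earlier analyses in three respects:
\begin{itemize}
\item We eliminate all the free parameters of the texture, including the phases that do not factor out. The
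resulting condition is both necessary and sufficient, for Dirac and for Majorana neutrinos.
\item We find the allowed values of the lightest mass in both orderings. At the best fit the inverted threshold is
less than half the value reported in \cite{BEGS}. For normal ordering the allowed set need not be connected.
\item We show that $m_3\simeq0.05$ eV does not follow from the texture alone. We prove that it does follow, for all
phases, from a mild hierarchy in the charged-lepton matrix.
\end{itemize}

Section \ref{sectionII} derives the condition. Section \ref{sectionIII} applies it to the measured lepton mixing,
and Section \ref{conclusions} contains our conclusions. No scan or fit is performed: our numbers come from inserting
the quoted data in the formulas given.

\section{Existence of four-zero texture mass matrices}\label{sectionII}
As in \cite{BDL}, we take
\begin{equation}\label{texture}
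M_f=\begin{pmatrix}0&C_f&0\\ C'_f&D_f&B_f\\ 0&B'_f&A_f\end{pmatrix},\qquad
|C'_f|=|C_f|,\quad |B'_f|=|B_f|,\qquad f=\ell,\nu,
\end{equation}
with otherwise arbitrary complex entries. We prescribe masses $m_\alpha$ ($\alpha=e,\mu,\tau$) and $m_i$
($i=1,2,3$), positive and distinct within each sector. We also prescribe a mixing matrix $U$ with no vanishing
entry. It is fixed only up to rephasing of rows and columns, so Majorana phases are left free. These data are called
{\it allowed} if some pair (\ref{texture}) reproduces them, and {\it forbidden} otherwise.

We write $P_{\alpha i}=|U_{\alpha i}|^2$. Let $a_\alpha$ be the standard basis vectors of $\mathbb C^3$ and $a_i$
the columns of $U$. The labels $b,c$ run over all six fermions, and $x_b=a_b^\dagger x$ for any vector $x$.

\medskip\noindent{\bf The texture as a multiple root.}
A rephasing of the right-handed fields makes (\ref{texture}) symmetric, so the Dirac and Majorana cases coincide. By
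the Takagi factorization \cite{HJ}, the symmetric pairs with the prescribed data are
\begin{equation}\label{pair}
M_\ell=\sum_\alpha\lambda_\alpha a_\alpha a_\alpha^T,\qquad M_\nu=\sum_i\lambda_i a_ia_i^T,\qquad
\lambda_b=m_be^{i\phi_b},
\end{equation}
with six arbitrary phases, and their images under a common unitary change of basis $M_f\to V^\dagger M_fV^*$.
The image has the form (\ref{texture}) exactly when the first two columns $x,y$ of $V$ satisfy $M_fx^*=C_fy$ for
both $f$. Such a $V$ exists if and only if, for some $z$ and some $x\ne0$,
\begin{equation}\label{flag}
M_\nu x^*=zM_\ell x^*,\qquad x^\dagger M_\ell x^*=0 .
\end{equation}

Let $z$ be a root of the cubic $p(z)=\det(M_\nu-zM_\ell)$. If $M_\nu-zM_\ell$ has rank two, with kernel spanned by
$x^*$, its adjugate is a nonzero multiple of $x^*x^\dagger$. Then $p'(z)$ is a nonzero multiple of
$x^\dagger M_\ell x^*$. If the rank is lower, $z$ is a multiple root, and (\ref{flag}) is solvable because a complex
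quadratic form in two variables has a nontrivial zero. Hence, writing $\mathcal D(\lambda)$ for the discriminant
of $p$,
\begin{equation}\label{disc}
\text{the data are allowed}\iff\mathcal D(\lambda)=0\ \text{ somewhere on the torus }|\lambda_b|=m_b .
\end{equation}

\medskip\noindent{\bf Hermitian matrices.}
For each fermion $b$ define
\begin{equation}\label{Q}
Q_b=m_b\,a_ba_b^\dagger-\sum_{c}m_c\,a_ca_c^\dagger,\qquad Q_b(x)=x^\dagger Q_bx,
\end{equation}
where $c$ runs over the other two fermions of the same sector. A Hermitian matrix (\ref{texture}) is indefinite. So
a Hermitian pair is unitarily equivalent to $(\pm Q_\alpha,\pm Q_i)$ for one of nine choices of $(\alpha,i)$. These
correspond to the nine combinations of parametrizations in \cite{BDL}, since a matrix whose phases factor out can be
made either Hermitian or symmetric by a right-handed rephasing. As before, the zeros can be produced exactly when,
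for some $z$ and some $x\neq0$,
\begin{equation}\label{hflag}
Q_ix=zQ_\alpha x,\qquad Q_\alpha(x)=0 .
\end{equation}
A solution of (\ref{hflag}) always gives one of (\ref{flag}), because the phases can be chosen one at a time so that
$M_\ell x^*=Q_\alpha x$ and $M_\nu x^*=Q_ix$.

The polynomial $\det(Q_i-zQ_\alpha)$ is proportional to $z^3-Tz^2+S\Lambda z-\Lambda$, where
\begin{equation}
T={\rm Tr}\,(Q_\alpha^{-1}Q_i),\qquad S={\rm Tr}\,(Q_i^{-1}Q_\alpha),\qquad
\Lambda=\frac{m_1m_2m_3}{m_em_\mu m_\tau}.
\end{equation}
Both traces are linear in the $P_{\beta j}$. The discriminant of this real cubic is $\Lambda^2d_{\alpha i}$, with
\begin{equation}\label{d}
d_{\alpha i}=T^2S^2+18TS-27-4\Lambda S^3-4T^3/\Lambda .
\end{equation}
If $d_{\alpha i}<0$ there is a non-real root $z$. Its eigenvector obeys $Q_i(x)=zQ_\alpha(x)$ with both forms real,
so $Q_\alpha(x)=0$, a standard fact about Hermitian pencils \cite{GLR}. If $d_{\alpha i}>0$ the roots are real and
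simple, and the adjugate argument gives $Q_\alpha(x)\ne0$. Thus {\it the Hermitian texture of type $(\alpha,i)$
exists if $d_{\alpha i}<0$ and does not exist if $d_{\alpha i}>0$.}

\medskip\noindent{\bf Arbitrary phases.}
For fermions $b,c$ in different sectors we write
\begin{equation}\label{prec}
b\prec c\quad\iff\quad \rho\,Q_c-Q_b\ \text{ is positive definite for some }\rho>0 .
\end{equation}
This is an open condition, and it contains none of the parameters of the texture. Our main result is the following.

\medskip\noindent{\bf Criterion.} {\it The data are forbidden if and only if $i\prec\alpha$ for some neutrino $i$
and charged lepton $\alpha$, and also $\beta\prec j$ for some charged lepton $\beta$ and neutrino $j$.}

\medskip
Both sides are unchanged when the two sectors are exchanged, with $U\to U^\dagger$ and $z\to1/z$. The proof has five
steps. The first proves ``if'' and the others prove ``only if''.

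\medskip\noindent{\it Step 1: the two relations separate the roots.}
Suppose that $\rho Q_\alpha-Q_i$ is positive definite, and let $|z|=\rho$. Write
$M_\nu-zM_\ell=\sum_bw_ba_ba_b^T$. Let $\mathcal B$ consist of $\alpha$ and the two neutrinos other than $i$. The
hypothesis says that
\begin{equation}\label{dom}
\sum_{b\notin\mathcal B}|w_b||x_b|^2<\sum_{b\in\mathcal B}|w_b||x_b|^2\qquad(x\neq0).
\end{equation}
In particular the $a_b$ with $b\in\mathcal B$ form a basis. Let $M_s$ be the matrix obtained from $M_\nu-zM_\ell$ by
multiplying the terms outside $\mathcal B$ by $s\in[0,1]$.

Given $x\ne0$, choose $u$ with $u_b=x_b^*w_b/|w_b|$ for $b\in\mathcal B$. The terms of $u^\dagger M_sx^*$ with
$b\in\mathcal B$ add up to the right side of (\ref{dom}). The sum of the other terms has smaller modulus, by the
Cauchy--Schwarz inequality and (\ref{dom}) applied to $x$ and to $u$. So $\det M_s\neq0$ on $|z|=\rho$ for every $s$.
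Since $\det M_0$ is a multiple of $z$, exactly one root of $p$ lies inside this circle.

In the same way $\beta\prec j$ gives a circle enclosing exactly two roots, because now $\det M_0\propto z^2$. The
three roots therefore have different moduli for all phases, and the data are forbidden by (\ref{disc}).

\medskip\noindent{\it Step 2: a relation can be lost only at a solution of (\ref{hflag}).}
Suppose that $i\prec\alpha$ fails for certain positive masses but holds along a sequence of masses converging to
them. The corresponding values of $\rho$ are bounded, as one sees by evaluating $\rho Q_\alpha-Q_i$ on $a_\beta$
with $\beta\ne\alpha$. A subsequence gives a positive semidefinite limit $H=\rho Q_\alpha-Q_i$, with $\rho>0$ because
$Q_i$ is indefinite.

If $Q_\alpha$ were definite on $\ker H$, a small change of $\rho$ would make $H$ positive definite. Hence $\ker H$
contains an $x\ne0$ with $Q_\alpha(x)=0$. This solves (\ref{hflag}) with the real value $z=\rho$. So
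$d_{\alpha i}=0$, the Hermitian texture exists, and $\mathcal D$ has a zero on the torus. The same applies to
$\beta\prec j$.

\medskip\noindent{\it Step 3: if the data are forbidden, the roots are periodic in the phases.}
From now on assume that $\mathcal D\ne0$ on the torus. This step is a topological argument of the kind used for
level crossings \cite{FRS}. For $\phi\in\mathbb R^6$ put
\begin{equation}
L={\rm diag}(\sqrt{m_\alpha}\,e^{i\phi_\alpha/2}),\qquad G=L^{-1}M_\nu L^{-1}.
\end{equation}
The matrix $G$ is symmetric, and its eigenvalues are the simple roots $z_1,z_2,z_3$ of $p$. As $\mathbb R^6$ is
simply connected, we can write $G=O\,{\rm diag}(z_k)\,O^T$ with smooth $z_k(\phi)$ and $O(\phi)\in SO(3,\mathbb C)$.

The shift $\phi_b\to\phi_b+2\pi$ sends $G$ to $R_bGR_b$. Here $R_i=1$ for a neutrino, and $R_\alpha$ is the rotation
by $\pi$ about the axis $\alpha$. Normalized eigenvectors are unique up to order and sign, so the shift acts as
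\begin{equation}\label{mono}
O\to R_b\,O\,\Pi_b ,
\end{equation}
where $\Pi_b$ is a constant signed permutation matrix of determinant one.

Lift $O(\phi)$ to the double cover $SL(2,\mathbb C)$. Then (\ref{mono}) holds for suitable lifts $\tilde\Pi_b$, with
$\tilde R_i=1$ and with the $\tilde R_\alpha$ equal to $i$ times the three Pauli matrices. Performing two shifts in
either order shows that $\tilde\Pi_b,\tilde\Pi_c$ commute or anticommute just as $\tilde R_b,\tilde R_c$ do. So the
three $\tilde\Pi_\alpha$ anticommute pairwise and have no common eigenvector. Each $\tilde\Pi_i$ commutes with them
and is a scalar by Schur's lemma. Thus $\Pi_i=1$.

It follows that $z_k$ and the columns $v_k$ of $L^{-1}O$, which obey $v_k^TM_\ell v_k=1$, are periodic in the
neutrino phases. Exchanging the sectors, $z_k$ and $v_k/\sqrt{z_k}$ are periodic in the charged-lepton phases. In
particular each $\Pi_\alpha$ is diagonal. Because their lifts anticommute, the $\Pi_\alpha$ are the three distinct
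rotations by $\pi$ about the axes, in some order.

The shift of $\phi_\alpha$ sends $L$ to $-R_\alpha L$, and hence $v_k$ to $-(\Pi_\alpha)_{kk}v_k$. So it reverses the
sign of exactly one of the $\sqrt{z_k}$, and of a different one for each $\alpha$.

\medskip\noindent{\it Step 4: the winding numbers of $\mathcal D$ are $0,2,4$.}
For a nonvanishing function $f$ on the torus, let $n(f)\in\mathbb Z^3$ list its winding numbers in
$\phi_e,\phi_\mu,\phi_\tau$. (For polynomials this is the order used in the theory of amoebas \cite{FPT}.) Put
$q_k=n(z_k)$ and $\omega_{jk}=n(z_j-z_k)$. By Step 3 the $q_k$ form a permutation matrix modulo 2, so they are
linearly independent. From $z_1z_2z_3=\det M_\nu/\det M_\ell$ and
$\mathcal D=(\det M_\ell)^4\prod_{j<k}(z_j-z_k)^2$ we get
\begin{equation}\label{wind}
q_1+q_2+q_3=-(1,1,1),\qquad n(\mathcal D)=(4,4,4)+2(\omega_{12}+\omega_{23}+\omega_{31}).
\end{equation}
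The coefficients of $p$ are affine in each $\lambda_\alpha$, so $\mathcal D$ has degree at most four in each. It is
also homogeneous of degree six in the three $\lambda_\alpha$ together. The entries of $n(\mathcal D)$ therefore
belong to $\{0,2,4\}$ and add up to six. It remains to exclude $(2,2,2)$.

If $f$ avoids $0$ and $1$, then $d\log f\wedge d\log(1-f)=0$. Integrating over the coordinate two-tori shows that
$n(f)$ and $n(1-f)$ are linearly dependent; this is Arnold's relation \cite{Arnold}. Taking $f=z_k/z_j$ gives real
numbers $t_1,t_2,t_3$ with
\begin{equation}
\omega_{12}=(1-t_1)q_1+t_1q_2,\qquad\omega_{23}=(1-t_2)q_2+t_2q_3,\qquad\omega_{31}=(1-t_3)q_3+t_3q_1 .
\end{equation}
Taking $f=(z_1-z_2)/(z_1-z_3)$ shows that $\omega_{12}-\omega_{31}$ and $\omega_{23}-\omega_{31}$ are linearly
dependent, and hence so are the three $\omega_{jk}$.

If $n(\mathcal D)=(2,2,2)$, then (\ref{wind}) gives $\sum\omega_{jk}=\sum q_k$, which forces $t_1=t_2=t_3=t$. The
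determinant of the $\omega_{jk}$ in the basis $q_k$ is then $(1-t)^3+t^3>0$, a contradiction. So $n(\mathcal D)$ is
a permutation of $(0,2,4)$. The same holds for the winding numbers in the neutrino phases.

\medskip\noindent{\it Step 5: deformation of the masses.}
Choose the neutrino $i$ with winding number $0$ and the charged lepton $\alpha$ with winding number $4$. By the
argument principle, $\mathcal D$ has no zero with $|\lambda_i|\le m_i$ while the other variables stay on their
circles. So we can lower $m_i$ without meeting a zero or changing the winding numbers. All four zeros in
$\lambda_\alpha$ lie in $|\lambda_\alpha|<m_\alpha$, so we can then raise $m_\alpha$ in the same way.

As $m_i\to0$ and $m_\alpha\to\infty$, with $\rho m_\alpha=m_0>0$ fixed,
\begin{equation}
\rho Q_\alpha-Q_i\ \longrightarrow\ m_0\,a_\alpha a_\alpha^\dagger+\sum_{j\ne i}m_j\,a_ja_j^\dagger .
\end{equation}
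The limit is positive definite because $U_{\alpha i}\ne0$. Thus $i\prec\alpha$ holds at the end of a finite path
along which $\mathcal D$ has no zero on the torus. By Step 2 it holds for the original masses too. Exchanging the
sectors gives a relation $\beta\prec j$. This completes the proof of the criterion.

\medskip\noindent{\bf Testing the relations.}
We shall use two equivalent forms of (\ref{prec}), in which $x$ and $y$ are nonzero:
\begin{equation}\label{slemma}
b\prec c\iff\big[\,Q_b(x)\ge0\Rightarrow Q_c(x)>0\,\big]
\iff\big[\,Q_c^{-1}(y)\ge0\Rightarrow Q_b^{-1}(y)>0\,\big].
\end{equation}
The first equivalence is the S-lemma \cite{PT}. One direction is immediate. For the other, the pairs
$(Q_b(x),Q_c(x))$ with $\|x\|=1$ form a compact convex set, by the Toeplitz--Hausdorff theorem. A line separating
this set from the quadrant $Q_b\ge0\ge Q_c$ gives $\rho$, which is finite and nonzero because both forms are
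indefinite.

For the second equivalence, let $Z_1-Z_0$ be positive definite, with $Z_0,Z_1$ Hermitian, invertible and of equal
signature. The eigenvalues increase along the segment from $Z_0$ to $Z_1$, so none of them vanishes. The inverse then
decreases along the segment, and $Z_0^{-1}-Z_1^{-1}$ is positive definite. Hence $\rho Q_c-Q_b$ is positive definite
exactly when $\rho Q_b^{-1}-Q_c^{-1}$ is, and the S-lemma applies again.

\section{Neutrino masses compatible with $U_{\rm PMNS}$}\label{sectionIII}
The problem is now to decide which of the relations (\ref{prec}) hold for the measured leptons. We use the pole
masses,
\begin{equation}
\epsilon=\frac{m_e}{m_\mu}=0.004836,\qquad r=\frac{m_\mu}{m_\tau}=0.05946,\qquad
\theta_r=\arctan\sqrt r=13.70^\circ,
\end{equation}
and the standard parametrization of $U$, with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and Dirac phase
$\delta$. Neutrino masses are in meV unless stated otherwise. Our results hold for every $\delta$ and throughout the
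region
\begin{equation}\label{box}
\begin{gathered}
0.287\le s_{12}^2\le0.322,\qquad 0.0206\le s_{13}^2\le0.0241,\qquad 0.44\le s_{23}^2\le0.59,\\
72\le\Delta m^2_{21}\le77,\qquad 2460\le m_{\max}^2-m_{\min}^2\le2580 .
\end{gathered}
\end{equation}
This contains the $3\sigma$ ranges of NuFit 7.0 \cite{NuFit} for normal ordering (NO) and inverted ordering (IO).
We use its ATM-IC23 variant. The region (\ref{box}) implies
\begin{equation}\label{moduli}
\begin{gathered}
0.661<P_{e1}<0.699,\quad 0.280<P_{e2}<0.316,\quad 0.429<P_{\mu3}<0.578,\quad 0.400<P_{\tau3}<0.549,\\
|U_{\mu1}|<0.53,\qquad 0.459<|U_{\mu2}|<0.70,\qquad |U_{\tau2}|<0.72,\qquad |U_{\tau i}|>0.257 .
\end{gathered}
\end{equation}
In NO it also gives $m_2/m_3>0.167$ and $m_3P_{e3}>1.02$.

By (\ref{slemma}), with $\xi$ running over the closed unit ball of $\mathbb C^2$,
\begin{align}
e\prec j&\iff Q_j(x)>0\ \text{ for all }x=(1,\sqrt\epsilon\,\xi_1,\sqrt{\epsilon r}\,\xi_2),\label{X}\\
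i\prec\tau&\iff Q_i^{-1}(y)>0\ \text{ for all }y=(\sqrt{\epsilon r}\,\xi_2,\sqrt r\,\xi_1,1).\label{Y}
\end{align}
In each case the form reads $q+2\,{\rm Re}(g^\dagger\xi)+\xi^\dagger K\xi$, so the relation certainly holds if
\begin{equation}\label{suff}
q>2\|g\|+\|K\| .
\end{equation}

\medskip\noindent{\bf A bound near the electron direction.}
Suppose that $m_1\ge20$, which is always true in IO. Then $m_2<1.093\,m_1$, $m_3<2.73\,m_1$ and
$\|Q_1a_e\|=(\sum_iP_{ei}m_i^2)^{1/2}<1.103\,m_1$. Also $Q_1(a_e)=m_1P_{e1}-m_2P_{e2}-m_3P_{e3}>0.249\,m_1$.
Therefore
\begin{equation}\label{cone}
Q_1(x)>(0.249-0.2\times1.103-0.01\times2.73)\,m_1>0\qquad\text{if }x_e=1,\quad|x_\mu|^2+|x_\tau|^2\le0.01 .
\end{equation}
In particular $e\prec1$ always holds in IO.

\medskip\noindent{\bf The relations that can occur.}
Since $P_{\tau i}>r$, we have $Q_\tau(a_i)>0$ for all three neutrinos. Two forms of the same sector cannot both be
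positive on one vector. So $i\prec\alpha$ requires $\alpha=\tau$, and $\tau\prec j$ never holds. Moreover $e\prec i$
and $i\prec\tau$ cannot hold together, as they would give $Q_\tau(a_e)>0$.

For the heaviest neutrino $h$, the relation $h\prec\tau$ would require $|y_h|^2>\|y\|^2/2\ge1/2$ in (\ref{Y}). A
suitable $\xi_1$ of modulus one gives $|y_h|=|U_{\tau h}|-\sqrt r\,|U_{\mu h}|<0.63$, so this relation fails.

In NO we must also examine $\mu\prec j$ and $e\prec3$. The relation $\mu\prec j$ requires $Q_j>0$ on $a_\mu$ and on
the two vectors $(1,\pm\sqrt\epsilon,0)$. Averaging over the latter gives
$m_j(P_{ej}+\epsilon)>\sum_{k\ne j}m_kP_{ek}$, an inequality that is necessary for $e\prec j$ as well.
\begin{itemize}
\item For $j=3$ the inequality gives $m_2/m_3<0.11$, which is false.
\item For $j=2$ it gives $m_1<m_2/2$ and hence $m_2/m_3<0.21$. But $Q_2(a_\mu)>0$ needs
$m_2/m_3>P_{\mu3}/P_{\mu2}>0.87$.
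\item For $j=1$, $Q_1(a_\mu)>0$ needs $P_{\mu1}>1/2$, which is false.
\end{itemize}
The criterion therefore reduces to
\begin{align}
\text{IO is forbidden}&\iff 3\prec\tau,\label{IO}\\
\text{NO is forbidden}&\iff(1\prec\tau\text{ and }e\prec2)\ \text{ or }\ (2\prec\tau\text{ and }e\prec1).\label{NO}
\end{align}
We now fix the oscillation parameters and vary the lightest mass.

\medskip\noindent{\bf Inverted ordering.}
The relation $3\prec\tau$ says that $|y_3|^2>(m_3/m_1)|y_1|^2+(m_3/m_2)|y_2|^2$ on the set (\ref{Y}). Both ratios
increase with $m_3$. Hence there is a threshold $m_{\rm IO}$ such that {\it IO is allowed if and only if
$m_3\ge m_{\rm IO}$.}

Let $k$ be the minimum of $|y_3|^2/\|y\|^2$ on that set. There we have $\|y\|^2\le1+r$ and
$|y_3|\ge c_{13}c_{23}-\sqrt r\,(c_{13}^2s_{23}^2+\epsilon s_{13}^2)^{1/2}$. Comparison with the value at
$\xi=(-1,0)$ gives
\begin{equation}\label{k}
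0\le c_{13}^2\cos^2(\theta_{23}+\theta_r)-k<3\times10^{-5}.
\end{equation}
The relation holds if $m_3/m_1<k/(1-k)$ and fails if $m_3/m_2\ge k/(1-k)$. Thus
\begin{equation}\label{mIO}
k\sqrt{\frac{|\Delta m^2_{31}|}{1-2k}}\ \le\ m_{\rm IO}\ \le\ k\sqrt{\frac{|\Delta m^2_{32}|}{1-2k}} .
\end{equation}
The two sides differ by less than $2\%$. Over (\ref{box}) they give $11.6<m_{\rm IO}<26.8$, so that
$\sum_im_i>0.112$ eV. The best fit has $s_{23}^2=0.553$, $s_{13}^2=0.02245$, $\Delta m^2_{21}=74.38$ and
$|\Delta m^2_{32}|=2526$. There $k=0.219$ and
\begin{equation}
14.4\ {\rm meV}<m_{\rm IO}<14.7\ {\rm meV}.
\end{equation}

By Step 2, $m_{\rm IO}$ is a zero of $d_{\tau3}$ and is attained by matrices whose phases factor out. It is therefore
also the exact minimum for Hermitian matrices and for the class scanned in \cite{BEGS}.

As a check, take the limit $\theta_{13}=0$, $m_1=m_2$. Then (\ref{mIO}) becomes
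$\theta_{23}+\theta_r+\arctan\sqrt{m_3/m_1}=\pi/2$. This is the two-family mass--angle relation obtained for $B_f=0$
with the electron as the third state. It has $|A_\ell|=m_e$, a corner that a scan over $A_\ell$ can easily miss.

\medskip\noindent{\bf Normal ordering: the threshold.}
Consider the first alternative in (\ref{NO}). The ratios $m_1/m_2$ and $m_1/m_3$ increase with $m_1$, so
$1\prec\tau$ persists when $m_1$ is lowered. The relation $e\prec2$ requires $Q_2(a_e)>0$. This implies
$0.316\sqrt{m_1^2+77}>0.661\,m_1+1.02$, and so $m_1<2.9$. In this range, since $|x_1|>0.74$ and $|x_3|<0.23$ in
(\ref{X}),
\begin{equation}
m_2^3\,\frac{d}{dm_1}\frac{Q_2(x)}{m_2}=-\Delta m^2_{21}|x_1|^2+\frac{m_1}{m_3}\Delta m^2_{32}|x_3|^2<-39+9<0 .
\end{equation}
So $e\prec2$ also persists when $m_1$ is lowered. The first alternative thus forbids exactly the masses
$m_1<m_{\rm NO}$, for a threshold $0\le m_{\rm NO}<2.9$. By Step 2, a positive $m_{\rm NO}$ is a zero of $d_{e2}$ or
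$d_{\tau1}$ and is attained by Hermitian matrices.

The best fit has $s_{12}^2=0.3039$, $s_{23}^2=0.480$, $s_{13}^2=0.0224$, $\delta=207^\circ$, $\Delta m^2_{21}=74.51$
and $\Delta m^2_{31}=2514$. The entries of $Q=Q_2$ are then
\begin{equation}
\begin{array}{c|cccccc}
m_1&Q_{ee}&|Q_{e\mu}|&|Q_{e\tau}|&Q_{\mu\mu}&|Q_{\mu\tau}|&Q_{\tau\tau}\\ \hline
0.25&1.272&8.10&3.4&-19.9&27.4&-23.2\\
0.35&1.205&8.12&3.3&-19.9&27.4&-23.2
\end{array}
\end{equation}
At $m_1=0.25$ we have $q>1.27$, $2\|g\|<1.14$ and $\|K\|<0.11$, so $e\prec2$ by (\ref{suff}). Also $1\prec\tau$,
because $|y_1|\ge|U_{\tau1}|-\sqrt r>0.21$ and $0.21^2/m_1>(1+r)/m_2$. At $m_1=0.35$ a suitable $\xi_1$ of modulus one
gives $Q_2(x)=Q_{ee}-2\sqrt\epsilon\,|Q_{e\mu}|+\epsilon Q_{\mu\mu}<-0.01$, so $e\prec2$ fails. At the best fit,
therefore,
\begin{equation}
0.25\ {\rm meV}<m_{\rm NO}<0.35\ {\rm meV}.
\end{equation}

No positive lower bound is valid on all of (\ref{box}). Take $s_{12}^2=0.287$, $s_{13}^2=0.0241$, $s_{23}^2=0.5$,
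$\delta=\pi$, $\Delta m^2_{21}=72$ and $\Delta m^2_{31}=2580$. As $m_1\to0$ one finds $Q_{ee}=1.15$,
$2\sqrt\epsilon\,|Q_{e\mu}|>1.17$ and $Q_{\mu\mu}<0$, so $m_{\rm NO}=0$ there.

\medskip\noindent{\bf Normal ordering: the window.}
Let $W$ be the set of values of $m_1$ for which $2\prec\tau$ and $e\prec1$. Put $t=\tan(\theta_{23}-\theta_r)$, so
that $t^2<0.547$. Taking $\xi=(1,0)$ in (\ref{Y}), the relation $2\prec\tau$ requires
\begin{equation}\label{win}
h_2-\frac{m_2}{m_1}h_1>\frac{m_2}{m_3}c_{13}^2,\qquad
h_1=|s_{12}t-c_{12}s_{13}e^{i\delta}|^2,\quad h_2=|c_{12}t+s_{12}s_{13}e^{i\delta}|^2 .
\end{equation}
The left side is at most
\begin{equation}\label{hh}
h_2-h_1=(t^2-s_{13}^2)\cos2\theta_{12}+2ts_{13}\sin2\theta_{12}\cos\delta<0.2243+0.215\max(\cos\delta,0).
\end{equation}
For any $\delta$ this gives $m_2/m_3<0.451$, and hence $m_1<24$. The relation $e\prec1$ requires $Q_1(a_e)>0$. This
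implies $0.699\,m_1>0.280\sqrt{m_1^2+72}+1.02$, and so $m_1>5$. Thus $W\subset(5,24)$ meV.

If $\cos\delta\le0$, then (\ref{win}) and (\ref{hh}) give $m_2/m_3<0.23$. Hence $m_2^2<141$ and $m_2/m_1>1.4$. The
left side of (\ref{win}) is then at most
\begin{equation}
(c_{12}^2-1.4\,s_{12}^2)\,t^2-(1.4\,c_{12}^2-s_{12}^2)\,s_{13}^2<0.158,
\end{equation}
while the right side exceeds $0.162$. So $W$ is empty, and {\it for $\cos\delta\le0$, NO is allowed if and only if
$m_1\ge m_{\rm NO}$.}

For $\cos\delta>0$ the window can open. Take $\delta=0$, $s_{12}^2=0.30$, $s_{13}^2=0.0225$, $s_{23}^2=0.56$,
$\Delta m^2_{21}=75$, $\Delta m^2_{31}=2500$ and $m_1=15$. Then
\begin{equation}
\begin{array}{llll}
Q_1\text{ in (\ref{X})}:&q>4.0,&2\|g\|<2.3,&\|K\|<0.3,\\
Q_2^{-1}\text{ in (\ref{Y})}:\quad&q>0.0113,\quad&2\|g\|<0.0093,\quad&\|K\|<0.0007 .
\end{array}
\end{equation}
Both relations hold by (\ref{suff}). At this point $m_1=15$ meV is forbidden, although $m_1=4$ meV and $m_1=24$ meV
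are allowed. Table \ref{table} collects the results for both orderings.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}
\hline
Case & Allowed set & Threshold over (\ref{box}) & Threshold at best fit\\
\hline
IO, any $\delta$ & $m_3\ge m_{\rm IO}$ & $11.6$--$26.8$ & $14.4$--$14.7$\\
\hline
NO, $\cos\delta\le0$ & $m_1\ge m_{\rm NO}$ & $0$--$2.9$ & $0.25$--$0.35$\\
\hline
NO, $\cos\delta>0$ & $m_1\ge m_{\rm NO}$, $m_1\notin W$ & $0$--$2.9$ & \\
\hline
\end{tabular}
\caption{Positive values of the lightest neutrino mass allowed by the texture (\ref{texture}). The last two columns
give intervals, in meV, that contain the threshold. The set $W$ lies inside $(5,24)$ meV.}\label{table}
\end{table}

\medskip\noindent{\bf Large masses with Hermitian matrices.}
The absence of an upper bound does not depend on the extra phases. Let the lightest mass be at least $60$, in either
ordering. Then $m_2/m_1<1.011$, and both $m_1/m_3$ and $m_3/m_1$ lie in $(0.763,1.311)$. By (\ref{moduli}), the
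quantity
\begin{equation}
m_1(Q_3^{-1})_{\beta\beta}=(1+m_1/m_3)P_{\beta3}-1+(1-m_1/m_2)P_{\beta2}
\end{equation}
has modulus below $0.30$, $0.35$ and $1.32$ for $\beta=\tau,\mu,e$ respectively. For $(\alpha,i)=(\tau,3)$ this gives
$|S|<0.33\,m_\tau/m_1$. We also have $m_eT\ge-Q_3(a_e)-\epsilon(1+r)m_{\max}>0.93\,m_1$. Hence
\begin{equation}
\Lambda S^2<2.5\,m_1/m_e<3T .
\end{equation}
Three real roots would imply $\Lambda S^2\ge3T$, since $S$ and $T/\Lambda$ are the first two elementary symmetric
functions of their inverses. So $d_{\tau3}<0$, and a Hermitian texture exists for every such spectrum.

\medskip\noindent{\bf A hierarchical charged-lepton matrix.}
Finally, assume that $|A_\ell|\ge m_\tau/2$, and let $x$ be the unit vector in (\ref{flag}) given by the first column
of $V$. We have $|A_\ell||C_\ell|^2=m_em_\mu m_\tau$ and $|C_\ell|^2=\|M_\ell x^*\|^2=\sum_\alpha m_\alpha^2|x_\alpha|^2$.
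Therefore
\begin{equation}
|x_\mu|^2+|x_\tau|^2\le2\epsilon<0.01\,|x_e|^2 .
\end{equation}
The $(1,1)$ zero of $M_\nu$ reads $\sum_i\lambda_ix_i^{*2}=0$, so $Q_1(x)\le0$ by the triangle inequality. By
(\ref{cone}) this is impossible for $m_1\ge20$. The ordering must therefore be normal, with $m_1<20$ meV, and
\begin{equation}\label{m3}
0.0495\ {\rm eV}<m_3<0.0546\ {\rm eV}.
\end{equation}

\section{Conclusion}\label{conclusions}
We have determined exactly when nonzero, nondegenerate masses and a mixing matrix without vanishing entries can be
obtained from four-zero textures with arbitrary phases. The only obstruction is a pair of positivity relations
between matrices built from the masses and the mixing. For Hermitian matrices the test is the sign of the explicit
function (\ref{d}). Both statements apply equally to quarks.

For leptons, the allowed masses are those of Table \ref{table}. The texture gives sharp lower thresholds and, for
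some values of $\delta$, a forbidden window. It excludes neither inverted ordering nor quasi-degenerate neutrinos,
even when the matrices are Hermitian. The value $m_3\simeq0.05$ eV found in \cite{BDL} becomes the bound (\ref{m3})
once $|A_\ell|\ge m_\tau/2$ is assumed, with no assumption on the phases or on the ordering.

Models with further constraints, such as the equality of two phases in \cite{BDL} or the $SO(10)$ relations in
\cite{CJZ}, must respect our exclusions but need not reach every allowed mass. The numerical values refer to the
texture imposed at low energy. At another scale the criterion applies to the running masses and mixing.

\end{document}
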